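\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\s{\sigma}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\Z{\mathbb{Z}}
\def\mS{\mathbb{S}}
\def\ga{\mathfrak{a}}
\def\gb{\mathfrak{b}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\CS{{\cal S}}
\def\CX{{\cal X}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\Tor{{\rm Tor}}
\def\Mod{{\rm Mod}\,}
\def\gr{{\rm gr}\,}
\def\rK{{\rm K}}

\begin{document}

\title{The noncommutative Jacobian Conjecture for enveloping algebras and for algebras of one-sided inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An endomorphism $\s$ of an associative algebra has a Jacobian map $J(\s)$, which is a homomorphism of bimodules. The {\em noncommutative Jacobian Conjecture} asserts that $\s$ is an automorphism whenever $J(\s)$ is invertible. For free algebras this is a theorem of Dicks, Lewin and Schofield. We prove the conjecture, over an arbitrary field, for the enveloping algebra of every finitely generated residually finite dimensional Lie algebra and for the central reductions of such algebras. This covers all partially commutative algebras and all iterated tensor and free products of polynomial and Weyl algebras. We also prove it for finitely generated connected graded algebras that are subdirect products of PI domains, for the algebras $\mS_n$ of one-sided inverses of polynomial algebras, and for the Cohn and Leavitt path algebras of finite graphs. Except in the last case, we need only a {\em one-sided} inverse of the Jacobian matrix. The main tool is a degree estimate that is uniform in the dimension and the characteristic. Some hypothesis on the algebra is necessary: we give a finitely presented counterexample.
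\end{abstract}

\section{Introduction}

In this paper $K$ is a field of any characteristic and $\ot=\ot_K$. Rings are associative and unital, modules are left modules unless stated otherwise, and endomorphisms of $K$-algebras are $K$-linear. We write $P_n$ for the polynomial algebra in $n$ variables, $A_n$ for the $n$th Weyl algebra, and $U(\fg)$ for the enveloping algebra of a Lie algebra $\fg$. For a nonzero central element $c\in\fg$, put
$$U_c(\fg):=U(\fg)/(c-1).$$
Ordinary enveloping algebras are of this form, since $U(\fh)=U_c(\fh\oplus Kc)$. A Lie algebra is {\em residually finite dimensional} if its ideals of finite codimension have zero intersection.

\medskip

{\it Definition}. For a $K$-algebra $A$, let $\Omega(A)$ be the kernel of the multiplication $A\ot A\ra A$. This bimodule is generated by the elements $\delta a:=a\ot1-1\ot a$. The {\em Jacobian map} of an endomorphism $\s$ of $A$ is
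$$J(\s):A_\s\ot_A\Omega(A)\ot_A{}_\s A\ra\Omega(A),\qquad a\ot\delta b\ot a'\mapsto a\,\delta(\s(b))\,a',$$
where the subscript $\s$ marks the side on which $A$ acts through $\s$. The algebra $A$ {\em satisfies the noncommutative Jacobian Conjecture} if every $\s$ with $J(\s)$ bijective is an automorphism. It satisfies the {\em strong form} of the conjecture if every $\s$ with $J(\s)$ surjective is an automorphism.

\medskip

If $A=K\langle x_1,\ldots,x_n\rangle$ then $\Omega(A)$ is free on $\delta x_1,\ldots,\delta x_n$, and $J(\s)$ is the Jacobian matrix of Dicks and Lewin, with entries in $A\ot A^{op}$. If $A$ is given by generators and relations, add to this matrix the gradients of the relations. Surjectivity of $J(\s)$ means that the resulting matrix has a one-sided inverse.

For $A=P_n$, the classical Jacobian matrix is the reduction of $J(\s)$ modulo the ideal of the diagonal. Its invertibility does not force $\s$ to be an automorphism when $n\geq3$, by Alp\"oge's counterexample (see \cite{vdE,Gao}). The same is true of the Jacobian that Bavula \cite{Bav2} introduced for the {\em algebra of one-sided inverses}
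$$\mS_n:=\mS_1^{\ot n},\qquad \mS_1:=K\langle x,y\,|\,yx=1\rangle,$$
see the example that ends Section \ref{SN}. The theme of \cite{Bav2} is that $P_{2n}$, $A_n$ and $\mS_n$ belong to one family and should have comparable Jacobians. We show that the map $J$ detects the automorphisms of all three, and of a much larger class of algebras.

\medskip

{\bf Earlier results}. For free algebras the conjecture was posed, and proved in rank two, by Dicks and Lewin \cite{DL}. Schofield \cite{Sch} proved it in every rank by means of universal localization of hereditary rings. An approach through PI theory is discussed in \cite{BRY}. Pascoe \cite{Pas} and Augat \cite{Aug} related the condition to injectivity on tuples of matrices. For finitely generated commutative algebras the strong form is Grothendieck's theorem that a monomorphism of a scheme of finite presentation into itself is an automorphism (\cite{EGA}, 17.9.6; see also Ax \cite{Ax}). For $A_n$ in characteristic zero it follows from the theorem of Lauritzen and Thomsen \cite{LT} on birational endomorphisms. All these algebras are hereditary or Noetherian. We know of no earlier result even for the tensor product of two noncommutative free algebras, which is neither.

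\medskip

{\bf The main results}.

\begin{itemize}
\item (Theorem \ref{main}) {\em The strong form of the noncommutative Jacobian Conjecture holds for
\begin{enumerate}
\item $U(\fg)$ and $U_c(\fg)$, for every finitely generated residually finite dimensional Lie algebra $\fg$;
\item every factor algebra of the enveloping algebra of a finite dimensional Lie algebra;
\item every finitely generated nonnegatively graded algebra with finite dimensional components that is a subdirect product of PI domains, or embeds into an algebra from statement 1;
\item every matrix algebra $T$ over one of these algebras, and every finitely generated subalgebra $A\subseteq T$ that is a direct summand of the right $A$-module $T$.
\end{enumerate}}
\item (Theorem \ref{thSn}) {\em The strong form holds for $\mS_n$, $n\geq1$.}
\item (Theorem \ref{thL}) {\em The conjecture holds for every universal localization of the path algebra of a finite quiver at finitely many maps. In particular, it holds for the Cohn and Leavitt path algebras of finite graphs.}
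\end{itemize}

A finitely generated positively graded Lie algebra is residually finite dimensional. So statement 1 applies to every algebra with finitely many generators and {\em arbitrary} homogeneous Lie relations. It also applies to
$$K\langle x_1,\ldots,x_n\,|\,x_ix_j-x_jx_i=\lambda_{ij}\ \text{ for }(i,j)\in\Gamma\rangle,$$
where $\Gamma$ is any set of pairs $i<j$ and $\lambda_{ij}\in K$: give $x_i$ degree 1 and $c$ degree 2. These algebras include the partially commutative ones and everything built from polynomial and Weyl algebras by tensor and free products. In particular, we obtain a new proof of the theorem of Dicks, Lewin and Schofield. Statement 4 covers finitely generated invariant algebras of reductive groups acting rationally in characteristic zero. For the algebras in statement 1 we also bound the degree of $\s^{-1}$ by the number of terms in an inverse of $J(\s)$ (Corollary \ref{inv}).

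\medskip

{\bf The structure of the proof}. The map $J(\s)$ is surjective exactly when $\s$ is an epimorphism in the category of rings. In that case $\s$ permutes the homomorphisms from an integral form of $A$ to any given finite ring. Hence an inverse of $\s$ exists in a profinite completion, and the problem is to show that it lies in $A$. The values of this inverse are coordinates of solutions of {\em linear} systems over $A$. For rings that are finite over their centres, Krull's intersection theorem then finishes the proof (Section \ref{AX}). This argument breaks down for a tensor product of free algebras, which has nonzero finitely presented modules without nonzero finite dimensional quotients.

Instead, in Section \ref{DEG} we approximate $A$ by domains that are finite over their centres, and solve the linear system in each of them. Their dimensions and PI degrees are unbounded. The key point (Theorem \ref{bound}) is that the degree of the solution is bounded in terms of the size and the degree of the system {\em alone}, so one can pass to the limit. Reduction modulo $p$ combined with a degree bound is familiar from the work of Tsuchimoto \cite{Tsu} and of Belov-Kanel and Kontsevich \cite{BK}; the bound used there is exponential in the dimension. Degree functions on skew fields are also used in \cite{Aug}.

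Finite quotients cannot distinguish one-sided inverses from two-sided ones, so algebras of one-sided inverses need other arguments. For $\mS_n$ we use the chain of ideals studied in \cite{Bav2} (Section \ref{SN}). For Cohn and Leavitt algebras we use K-theory, as Schofield did, together with a chain condition for subcategories of quiver representations (Section \ref{LEAV}).

\medskip

{\bf What is not proved}. Nothing is claimed about the classical Jacobian Conjecture in two variables, or about Dixmier's problem. We do not know whether the noncommutative conjecture holds for all finitely generated connected graded algebras, or for all finitely generated domains. It is false for general finitely presented algebras (Proposition \ref{counter}).

\section{The Jacobian map, zigzags and Ax rings}\label{AX}

In this section the conjecture is reduced to an extension property of ring homomorphisms, and this property is verified for two classes of Noetherian rings.

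\medskip

{\bf Epimorphisms}. A ring homomorphism $f:E\ra E'$ is an {\em epimorphism} if $\rho f=\rho'f$ implies $\rho=\rho'$, for all ring homomorphisms $\rho,\rho'$. It need not be surjective. Each of the following conditions is equivalent to $f$ being an epimorphism \cite{Sil}: $a\ot1=1\ot a$ in $E'\ot_EE'$ for all $a\in E'$; every $E$-linear map between left $E'$-modules is $E'$-linear; the same holds for right modules.

\begin{lemma}\label{jac}
The map $J(\s)$ is surjective iff $\s$ is an epimorphism. Its kernel is $\Tor^A_1(A_\s,{}_\s A)$.
\end{lemma}

{\it Proof}. The sequence $0\ra\Omega(A)\ra A\ot A\ra A\ra0$ splits as a sequence of left modules. Therefore $0\ra A_\s\ot_A\Omega(A)\ra A\ot A\ra A_\s\ra0$ is exact, and its middle term is a free right $A$-module. Tensoring with ${}_\s A$ gives the exact sequence
$$0\ra\Tor_1^A(A_\s,{}_\s A)\ra A_\s\ot_A\Omega(A)\ot_A{}_\s A\stackrel{J(\s)}{\longrightarrow}A\ot A\ra A_\s\ot_A{}_\s A\ra0.$$
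The image of $J(\s)$ is $\Omega(A)$ iff every $\delta a$ vanishes in the last term. $\Box$

\medskip

{\it Definition}. Let $f:E\ra E'$ be a ring homomorphism. A {\em zigzag of height $r$} for $a\in E'$ consists of an $r\times s$ matrix $P$ and a row $u$ over $E$, and a row $\alpha$ and a column $\beta$ over $E'$, such that
\begin{equation}\label{zig}
\alpha_1=a,\qquad \alpha f(P)=f(u),\qquad f(P)\beta=(1,0,\ldots,0)^t.
\end{equation}

Let $\rho:E'\ra T$ be a ring homomorphism and $\pi:=\rho f$. For every row $\xi\in T^r$,
\begin{equation}\label{first}
\xi\,\pi(P)=\pi(u)\quad\Longrightarrow\quad \xi_1=\rho(a),
\end{equation}
because $\xi_1=\xi\pi(P)\rho(\beta)=\rho(f(u)\beta)=\rho(\alpha f(P)\beta)=\rho(a)$. The next lemma is a form of the classical zigzag criterion \cite{Isb,Sil}.

\begin{lemma}\label{zigzag}
If $a\in E'$ has a zigzag then $\rho(a)$ is determined by $\rho f$. If $f$ is an epimorphism then every element of $E'$ has a zigzag.
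\end{lemma}

{\it Proof}. If $\rho'f=\rho f$, apply (\ref{first}) to $\xi=\rho'(\alpha)$. Now let $f$ be an epimorphism. Choose generators $(m_i)_{i\in I}$ of the right $E$-module $E'$ with $m_0=1$ and $m_1=a$. Let $Q$ be a matrix over $E$ whose columns generate the relations between them. Since $m_1\ot1-m_0\ot a=0$ in $E'\ot_EE'$, right exactness of the tensor product gives a finitely supported column $\beta$ over $E'$ with
\begin{equation}\label{Q}
f(Q)\beta=(-a,1,0,0,\ldots)^t,\qquad\text{while}\qquad (m_0,m_1,\ldots)f(Q)=0.
\end{equation}
Discard the columns of $Q$ that $\beta$ does not use, and then the zero rows with index other than $0,1$. The matrix is now finite. Let $-u$ be its row with index $0$, let $P$ consist of the other rows, and put $\alpha:=(m_1,m_2,\ldots)$. $\Box$

\medskip

{\bf Ax rings}. An epimorphism $f:E\ra E'$ of finitely generated rings is called a {\em finite equivalence} if every homomorphism from $E$ to a finite ring factors through $f$.

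\medskip

{\it Definition}. A ring $T$ is an {\em Ax ring} if, for every finite equivalence $f:E\ra E'$ and every homomorphism $\pi:E\ra T$, there is a homomorphism $\rho:E'\ra T$ with $\rho f=\pi$. We call $\rho$ the {\em extension} of $\pi$. It is unique.

\begin{proposition}\label{AxJC}
A finitely generated $K$-algebra $A$ that is an Ax ring satisfies the strong form of the noncommutative Jacobian Conjecture.
\end{proposition}

{\it Proof}. Let $J(\s)$ be surjective, let $x_1,\ldots,x_n$ generate $A$, and let $b\in A$. By Lemmas \ref{jac} and \ref{zigzag}, each $x_i$ has a zigzag with respect to $\s$. Choose a finitely generated subring $R\subseteq K$ so large that the subring $E$ generated by $R$ and the $x_i$ contains $b$, the elements $\s(x_i)$, and all entries of these zigzags. Then $\s$ restricts to a homomorphism $f:E\ra E$, which is an epimorphism by Lemma \ref{zigzag}.

For a finite ring $F$, composition with $f$ is an injective map of the finite set $\Hom(E,F)$ into itself, so it is surjective. Thus $f$ is a finite equivalence, and the inclusion $\iota:E\ra A$ equals $\rho f$ for some $\rho:E\ra A$. From $\s\rho f=\s\iota=\iota f$ we get $\s\rho=\iota$. Hence $b=\s(\rho(b))$ and $b=\rho(\s(b))$. As $b$ is arbitrary, $\s$ is surjective and injective. $\Box$

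\begin{lemma}\label{closure}
\begin{enumerate}
\item Finite rings are Ax rings. So are products, inverse limits and directed unions of Ax rings.
\item Let $T\subseteq T'$ be rings such that $T$ is a direct summand of the right $T$-module $T'$. If $\pi:E\ra T$ has an extension $\rho:E'\ra T'$ then $\rho(E')\subseteq T$. In particular, if $T'$ is an Ax ring then so is $T$.
\item If $T$ is an Ax ring then so is $M_m(T)$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. For inverse limits use the uniqueness of extensions, and for unions the finite generation of $E$.

2. Let $\varepsilon:T'\ra T$ be a right $T$-linear retraction, and take a zigzag for $a\in E'$. The row $\xi:=\varepsilon(\rho(\alpha))$ over $T$ satisfies $\xi\pi(P)=\pi(u)$. By (\ref{first}), $\rho(a)=\xi_1\in T$.

3. The functor $M_m$ on rings has a left adjoint $W$. The ring $W(E)$ is generated by the entries of one generic matrix for each generator of $E$, subject to the relations of $E$. The identity $\Hom(W(E),T)=\Hom(E,M_m(T))$ shows first that $W$ preserves finite equivalences, and then that $M_m(T)$ is an Ax ring. $\Box$

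\medskip

Let $Z$ be a finitely generated commutative ring. Its residue fields are finite, and so are the rings $Z/\gm^j$ for maximal ideals $\gm$. By Krull's intersection theorem, for every finitely generated $Z$-module $M$,
\begin{equation}\label{krull}
\bigcap_{|Z/\ga|<\infty}\ga M=0 .
\end{equation}

\begin{proposition}\label{finite}
A ring $T$ that is a finitely generated module over a finitely generated central subring $Z$ is an Ax ring. Consequently, commutative rings are Ax rings, and so are $\Delta$ and $\Delta[t]$ for every finite dimensional algebra $\Delta$ over a field.
\end{proposition}

{\it Proof}. By (\ref{krull}), $T$ embeds into the product $T'$ of the finite rings $T/\ga T$, $|Z/\ga|<\infty$. A homomorphism $\pi:E\ra T$ has an extension $\rho:E'\ra T'$. Take a zigzag for $a\in E'$ and put $M:=T^s/T^r\pi(P)$. Since $\rho(\alpha)\pi(P)=\pi(u)$, the class of $\pi(u)$ lies in every $\ga M$. By (\ref{krull}) it is zero. So the system $\xi\pi(P)=\pi(u)$ is solvable over $T$, and $\rho(a)\in T$ by (\ref{first}). The rings in the second statement are directed unions of rings as in the first. $\Box$

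\medskip

We recall Jacobson's argument that the hypothesis of Proposition \ref{finite} holds for $U(\fh)$, and hence for its factor rings, when $\fh$ is a Lie algebra with a finite basis $e_1,\ldots,e_q$ over a finite field $k$ of characteristic $p$. There are $a>b$ with $({\rm ad}\,e_i)^{p^a}=({\rm ad}\,e_i)^{p^b}$ on $\fh$ for all $i$. The elements $z_i:=e_i^{p^a}-e_i^{p^b}$ are then central, and $U(\fh)$ is spanned over $k[z_1,\ldots,z_q]$ by the ordered monomials with exponents less than $p^a$.

\begin{proposition}\label{almost}
If $\fg$ is a finite dimensional Lie algebra over $K$ then every factor algebra $T$ of $U(\fg)$ is an Ax ring.
\end{proposition}

{\it Proof}. Fix a basis of $\fg$. For a finitely generated subring $R\subseteq K$ containing the structure constants, let $T_R$ be the $R$-subalgebra of $T$ generated by this basis. Let $M$ be a finitely generated $T_R$-module, and suppose that $v\in M$ is not an $R$-torsion element. By generic freeness (\cite{MR}, Section 9.4), $M[1/g]$ is a free $R[1/g]$-module for some $0\neq g\in R$. Hence $v\notin\gm M$ for some maximal ideal $\gm$ of $R$. By Jacobson's argument and (\ref{krull}), $v\notin\gb M$ for some ideal $\gb$ of finite index in $T_R$. Taking $M=T_R$, we see that $T_R$ embeds into the product $T_R'$ of its finite factor rings.

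Given a finite equivalence $E\ra E'$ and $\pi:E\ra T$, choose $R$ with $\pi(E)\subseteq T_R$. Take a zigzag for each of finitely many generators of $E'$. As in the previous proof, the class of $\pi(u)$ in $M=T_R^s/T_R^r\pi(P)$ lies in every $\gb M$, so it is an $R$-torsion element. After inverting one element of $R$, all the systems $\xi\pi(P)=\pi(u)$ are solvable over $T_R$. For this larger $R$, the extension $E'\ra T'_R$ takes values in $T_R$ by (\ref{first}). $\Box$

\section{The degree estimate and the enveloping algebras}\label{DEG}

The aim of this section is to prove Theorem \ref{main}. A {\em filtration} of an algebra $S$ is a chain of subspaces $S_{\leq0}\subseteq S_{\leq1}\subseteq\cdots$ with union $S$ such that $1\in S_{\leq0}$ and $S_{\leq i}S_{\leq j}\subseteq S_{\leq i+j}$. We put $S_{\leq N}:=0$ for $N<0$. The degree of a nonzero element, or of a nonzero row, is the least $N$ such that all its entries lie in $S_{\leq N}$.

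\medskip

{\it Definition}. A filtered algebra $S$ over a field is a {\em degree algebra} if $\gr S$ is a domain and the function $h(N):=\dim S_{\leq N}$ is bounded by a polynomial.

\medskip

In a degree algebra, $\deg(ab)=\deg a+\deg b$. Moreover, $S$ is an Ore domain on both sides. Indeed, $Sa\cap Sb=0$ with $a,b\neq0$ would give $2h(N)\leq h(N+\max(\deg a,\deg b))$ for all $N$, contrary to polynomial growth.

\begin{lemma}\label{drop}
Let $S$ be a degree algebra, and let $P$ be an $r\times r$ matrix with entries in $S_{\leq d}$ whose rows are left linearly independent. Then, for every nonzero row $\eta\in S^r$,
$$\deg\eta\leq\deg(\eta P)+(r-1)d.$$
\end{lemma}

{\it Proof}. Put $e:=\deg\eta$ and $e':=\deg(\eta P)$, so that $e'\leq e+d$. For $N\in\Z$, right multiplication by $P$ maps the space $(S_{\leq N})^r+S_{\leq N+d-e'}\,\eta$ injectively into $(S_{\leq N+d})^r$. The two summands intersect in $S_{\leq N-e}\,\eta$. Hence
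$$r\,h(N)+h(N+d-e')-h(N-e)\leq r\,h(N+d).$$
For $0<t<1$ the series $H(t):=\sum_Nh(N)t^N$ converges and is positive. Multiply the inequality by $t^N$, sum over $N\in\Z$, and divide by $H(t)$. This gives
$$t^{e'-d}-t^e\leq r(t^{-d}-1).$$
Dividing by $1-t$ and letting $t\ra1$, we obtain $e-e'+d\leq rd$. $\Box$

\begin{theorem}\label{bound}
Let $S$ be a degree algebra, let $f:E\ra E'$ and $\rho:E'\ra S$ be ring homomorphisms, and put $\pi:=\rho f$. Suppose that $a\in E'$ has a zigzag of height $r$ such that the entries of $\pi(P)$ and $\pi(u)$ lie in $S_{\leq d}$. Then $\rho(a)\in S_{\leq rd}$.
\end{theorem}

{\it Proof}. We may assume that $\rho(a)\neq0$. Let $D$ be the skew field of fractions of $S$. Since $\pi(P)\rho(\beta)=(1,0,\ldots,0)^t$, the first row of $\pi(P)$ is nonzero. Extend it, by other rows of $\pi(P)$, to a basis of the left $D$-space spanned by all the rows. This gives a submatrix $P'$ with $r'\leq r$ rows. The row $\pi(u)=\rho(\alpha)\pi(P)$ lies in that space, so $\pi(u)=\xi P'$ with $\xi\in D^{r'}$. By (\ref{first}), $\xi_1=\rho(a)$.

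Choose $r'$ columns of $P'$ that form a matrix $P''$ invertible over $D$, and let $u''$ be the corresponding part of $\pi(u)$. Take $0\neq b\in S$ with $\eta:=b\xi\in S^{r'}$. Then $\eta P''=bu''$, and Lemma \ref{drop} gives
$$\deg b+\deg\rho(a)\leq\deg\eta\leq\deg(bu'')+(r'-1)d\leq\deg b+r'd.\qquad\Box$$

\medskip

{\bf Passing to the limit}. A filtered $K$-algebra $S$ is called {\em arithmetically finite} if it has a basis containing $1$ with the following properties.
\begin{enumerate}
\item Each $S_{\leq N}$ is spanned by finitely many basis elements.
\item The structure constants lie in a finitely generated subring $R_0\subseteq K$. So for every commutative $R_0$-algebra $R$ there is a filtered $R$-algebra $S_R$ with the same basis.
\item For every homomorphism from $R_0$ to a finite field $k$, the algebra $S_k$ is a degree algebra and is a finitely generated module over a finitely generated central subring.
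\end{enumerate}

\begin{theorem}\label{limit}
Let $T$ be a filtered $K$-algebra with ideals $I_1\supseteq I_2\supseteq\cdots$ such that $I_m\cap T_{\leq m}=0$ and each $T/I_m$, with the image filtration, is arithmetically finite. Then $T$ is an Ax ring.
\end{theorem}

{\it Proof}. Let $f:E\ra E'$ be a finite equivalence and let $\pi:E\ra T$ be a homomorphism. For each $a\in E'$ fix a zigzag, of height $r$ say, and a number $d$ such that the entries of $\pi(P)$ and $\pi(u)$ lie in $T_{\leq d}$. Put $N(a):=rd$.

{\it Step 1}. Fix $m$ and put $S:=T/I_m$. We show that the composite $E\ra T\ra S$ has an extension $\rho_m$ with $\rho_m(a)\in S_{\leq N(a)}$ for all $a$.

Choose a finitely generated ring $R$, with $R_0\subseteq R\subseteq K$, such that the image of $E$ lies in $S_R$. For each maximal ideal $\gm$ of $R$, the homomorphism $E\ra S_{R/\gm}$ has an extension $\rho_\gm$ by Proposition \ref{finite}. By Theorem \ref{bound}, the degree of $\rho_\gm(a)$ is at most $N(a)$, whatever $\gm$ is.

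Put $R':=\prod_\gm R/\gm$. The families of bounded degree in $\prod_\gm S_{R/\gm}$ form the ring $S_{R'}$. So the maps $\rho_\gm$ define a homomorphism $E'\ra S_{R'}$. The map $R\ra R'$ is injective, since $R$ is a finitely generated domain, and $K$ is flat over $R$. Hence $C:=K\ot_RR'$ is a nonzero $K$-algebra. We obtain an extension $\rho_m:E'\ra S_C=S\ot C$ with $\rho_m(a)\in S_{\leq N(a)}\ot C$. By Lemma \ref{closure}.(2) it takes values in $S$, and so $\rho_m(a)\in S_{\leq N(a)}$.

{\it Step 2}. By uniqueness the maps $\rho_m$ are compatible, so they define a homomorphism $\rho:E'\ra\varprojlim T/I_m$. The inverse limit contains $T$, as $\bigcap_mI_m=0$. For $m\geq N(a)$ the map $T_{\leq N(a)}\ra(T/I_m)_{\leq N(a)}$ is bijective. Therefore $\rho(a)\in T_{\leq N(a)}$. $\Box$

\begin{proposition}\label{lie}
Let $\fg$ be a finitely generated residually finite dimensional Lie algebra, and let $c\neq0$ be a central element. Then $T=U_c(\fg)$ satisfies the hypotheses of Theorem \ref{limit}, with all $T/I_m$ degree algebras. So $U_c(\fg)$ is an Ax ring.
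\end{proposition}

{\it Proof}. Fix generators $x_1,\ldots,x_n$ of $\fg$, and let $T_{\leq N}$ be the span of the products of at most $N$ of them. Let $\fg_{\leq j}$ be spanned by $c$ and the Lie monomials of length at most $j$; in particular, $\fg_{\leq0}=Kc$. Choose a basis $c,e_1,e_2,\ldots$ of $\fg$ adapted to this filtration, and let $w_i\geq1$ be the least $j$ with $e_i\in\fg_{\leq j}$.

By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials $\prod e_i^{a_i}$ form a basis of $T$. Those of weight $\sum a_iw_i\leq N$ form a basis of $T_{\leq N}$. Indeed, they lie in $T_{\leq N}$, and reordering a product does not raise its weight, since $[\fg_{\leq i},\fg_{\leq j}]\subseteq\fg_{\leq i+j}$.

Each $\fg_{\leq m}$ is finite dimensional, so there are ideals $\gn_1\supseteq\gn_2\supseteq\cdots$ of finite codimension with $\gn_m\cap\fg_{\leq m}=0$. Put $\fh:=\fg/\gn_m$, and let $I_m$ be the kernel of $T\ra S:=U_c(\fh)$. The previous paragraph applies to $\fh$ with the images of the $x_i$. The maps $\fg_{\leq j}\ra\fh_{\leq j}$ are bijective for $j\leq m$. Hence $T_{\leq m}\ra S_{\leq m}$ is bijective, that is, $I_m\cap T_{\leq m}=0$.

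It remains to see that $S$, with its basis of ordered monomials, is arithmetically finite. Let $R_0$ be generated by the structure constants of $\fh$ in its adapted basis. For a homomorphism from $R_0$ to a field $k$ we have $S_k=U_c(\fh_k)$, where $\fh_k$ is the Lie algebra with the specialized structure constants. The algebra $S_k$ has polynomial growth. By the Poincar\'e--Birkhoff--Witt theorem again, $\gr S_k$ is the enveloping algebra of the graded Lie algebra associated with the weight filtration of $\fh_k/kc$. So it is a domain. If $k$ is finite then $S_k$ is a finitely generated module over a finitely generated central subring, by Jacobson's argument. $\Box$

\begin{proposition}\label{graded}
Let $T=\bigoplus_{j\geq0}T_j$ be a graded $K$-algebra with finite dimensional components. Suppose that either
\begin{enumerate}
\item $T$ is a subdirect product of PI domains, or
\item $T$ embeds into a ring $U$ such that $U[t]$ is an Ax ring.
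\end{enumerate}
Then $T$ is an Ax ring.
\end{proposition}

{\it Proof}. The completion $\widehat T:=\prod_jT_j$ is an inverse limit of finite dimensional algebras, so it is an Ax ring. Thus $\pi:E\ra T$ has an extension $\rho:E'\ra\widehat T$. We must show that each $\rho(a)$ has only finitely many nonzero components $\rho(a)_j$. A ring homomorphism $g:T\ra U$ induces
$$\widehat g:\widehat T\ra U[[t]],\qquad \sum_jb_j\mapsto\sum_jg(b_j)t^j.$$
The map $\widehat g\pi$ takes values in $U[t]$. If $U[t]$ is an Ax ring then so does $\widehat g\rho$, by the uniqueness of extensions. Taking $g$ injective settles case 2.

In case 1, by Posner's theorem, the elements of $T$ are separated by homomorphisms $g:T\ra\Delta$ to division rings that are finite dimensional over their centres. The ring $\Delta[t]$ is an Ax ring by Proposition \ref{finite}. Filtered by the degree in $t$, it is a degree algebra over the centre of $\Delta$. Take a zigzag of height $r$ for $a$, and $d$ such that the entries of $\pi(P)$ and $\pi(u)$ lie in $\bigoplus_{j\leq d}T_j$. Theorem \ref{bound} gives $g(\rho(a)_j)=0$ for all $j>rd$ and all $g$. Hence $\rho(a)_j=0$ for $j>rd$. $\Box$

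\begin{theorem}\label{main}
The strong form of the noncommutative Jacobian Conjecture holds for
\begin{enumerate}
\item $U(\fg)$ and $U_c(\fg)$, for every finitely generated residually finite dimensional Lie algebra $\fg$;
\item every factor algebra of the enveloping algebra of a finite dimensional Lie algebra;
\item every finitely generated nonnegatively graded algebra with finite dimensional components that is a subdirect product of PI domains, or embeds into an algebra from statement 1;
\item every matrix algebra $T$ over one of these algebras, and every finitely generated subalgebra $A\subseteq T$ that is a direct summand of the right $A$-module $T$.
\end{enumerate}
\end{theorem}

{\it Proof}. By Proposition \ref{AxJC} it suffices to check that these are Ax rings. This follows, respectively, from Proposition \ref{lie}, Proposition \ref{almost}, Proposition \ref{graded} and Lemma \ref{closure}. For statement 3, note that $U_c(\fg)[t]=U_c(\fg\oplus Kt)$. $\Box$

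\medskip

{\bf The degree of the inverse}. The next bound does not involve the degrees of the entries of $J(\s)$ or of its inverse.

\begin{corollary}\label{inv}
Let $A=U_c(\fg)$ be as in Proposition \ref{lie}, filtered by length in the generators, and let $J(\s)$ be surjective. Let $a\in A$, and write
$$\delta a=\sum_{j=1}^{\ell}b_j\,\delta(\s(v_j))\,b_j',\qquad b_j,b_j'\in A,\quad v_j\in A_{\leq1}.$$
Then $\s^{-1}(a)\in A_{\leq\ell+1}$.
\end{corollary}

{\it Proof}. Put $m:=(1,a,b_1,\ldots,b_\ell)$. Let $V$ be the space of columns of length $\ell+2$ over $A_{\leq1}$, with standard columns $\varepsilon_0,\ldots,\varepsilon_{\ell+1}$. Define $\mu:V\ra A$ by $\mu(q):=m\,\s(q)$. The hypothesis says that $\mu\ot1$ kills the tensor
$$w:=\varepsilon_1\ot1-\varepsilon_0\ot a-\sum_{j}\big(\varepsilon_{j+1}v_j\ot b_j'-\varepsilon_{j+1}\ot\s(v_j)b_j'\big)\in V\ot A.$$
So $w=\sum_kq_k\ot\beta_k$ with $q_k\in\ker\mu$. Apply the map $q\ot b\mapsto\s(q)b$. It follows that the matrix $Q$ with columns $q_k$ satisfies (\ref{Q}) with $f=\s$. This gives a zigzag for $a$ of height $\ell+1$ in which $P$ and $u$ have entries in $A_{\leq1}$. By Theorem \ref{main}, $\s$ is invertible. Apply Theorem \ref{bound} to the composite of $\s^{-1}$ with $A\ra A/I_N$, for $N\geq\ell+1$ so large that $\s^{-1}(a)\in A_{\leq N}$. $\Box$

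\section{The algebras $\mS_n$}\label{SN}

In this section the strong form of the conjecture is proved for $\mS_n$. We first recall some elementary facts from \cite{Bav1,Bav2}. They follow from the standard basis $\{x^\alpha y^\beta\}$ and hold in any characteristic.

The elements $E_{ij}:=x^i(1-xy)y^j$ of $\mS_1$ are matrix units. They span an ideal $F\simeq M_\infty(K)$, where $M_\infty$ denotes the infinite matrices with finitely many nonzero entries, and $\mS_1/F=K[x,x^{-1}]$. Let $x_i,y_i$ be the generators of the $i$th factor of $\mS_n$. For $I\subseteq\{1,\ldots,n\}$, let $\mS_I$ be the tensor product of the factors with indices in $I$, let $L_I:=K[x_i^{\pm1}]_{i\in I}$, let $CI$ be the complement of $I$, and put $e_I:=\prod_{i\in I}(1-x_iy_i)$. Let $\ga_s$ be the ideal generated by the $e_I$ with $|I|=s$, and put $\ga_{n+1}:=0$. Then:
\begin{itemize}
\item $\mS_n/\ga_1$ is a Laurent polynomial algebra. For $1\leq s\leq n$, the ideal $\ga_s/\ga_{s+1}$ of $\mS_n/\ga_{s+1}$ is a direct sum of ideals isomorphic to $M_\infty(L_{CI})$, one for each $I$ with $|I|=s$.
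\item $\ga_s$ is the intersection of the kernels of the maps $\mS_n\ra\mS_I\ot L_{CI}$ with $|I|=s-1$. To see this, expand $\mS_1^{\ot n}$ using a vector space complement of $F$ in $\mS_1$.
\item $\mS_I$ has Gelfand--Kirillov dimension $2|I|$, and each of its nonzero ideals contains $e_I$.
\end{itemize}

\begin{lemma}\label{stable}
For every endomorphism $\s$ of $\mS_n$ and every $s$, $\s(\ga_s)\subseteq\ga_s$.
\end{lemma}

{\it Proof}. Let $|H|=s$ and $|I|=s-1$, and let $K'$ be the field of fractions of $L_{CI}$. Restrict $\s$ to $\mS_H$, compose with $\mS_n\ra\mS_I\ot K'$, and extend scalars. The resulting homomorphism of $K'$-algebras $\mS_H\ot K'\ra\mS_I\ot K'$ is not injective, as $2s>2s-2$. So it kills $e_H$. This holds for every $I$, and hence $\s(e_H)\in\ga_s$. $\Box$

\begin{lemma}\label{layer}
Let $L$ be a finitely generated commutative $K$-algebra that is a domain. Let $B$ be a $K$-algebra with an ideal $N=N_1\oplus\cdots\oplus N_m$, where each $N_i$ is an ideal of $B$ isomorphic to $M_\infty(L)$. Let $\s:B\ra B$ be an epimorphism such that $\s(N)\subseteq N$ and the induced endomorphism of $B/N$ is bijective. Then $\s$ is an automorphism.
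\end{lemma}

{\it Proof}. Put $B':=\s(B)$ and $N':=\s(N)$. Then $B'/N'\ra B/N$ is bijective, and every $B'$-linear map between $B$-modules is $B$-linear.

{\it Step 1: $N=N'N=NN'$}. The $B'$-module $N/N'N$ is a module over $B'/N'=B/N$. So it is a $B$-module annihilated by $N$. The projection $N\ra N/N'N$ is $B'$-linear, hence $B$-linear. Since $N=N^2$, the projection is zero. The other equality is proved symmetrically.

{\it Step 2}. The rings $N_j$ have local units and annihilate each other. By Step 1, therefore, $N_i=\bigoplus_j\s(N_j)N_i$. The summands are right ideals of $B$. They are also left ideals, because the projections onto them are $B'$-linear. The ring $N_i$ is prime, so exactly one summand is nonzero; call its index $\nu(i)$. Put
$$M_j:=\s(N_j)N=\bigoplus_{\nu(i)=j}N_i .$$
Then $\s(N_j)\subseteq M_j$, and $M_j=\s(N_j)M_j\s(N_j)$ by Step 1. Let $E_{kl}$ be the matrix units of $N_j$, and put $e:=\s(E_{00})$ and $C_j:=eNe$. With respect to the matrix units $\s(E_{kl})$ we have $M_j=M_\infty(C_j)$. The map $\s:N_j\ra M_j$ is obtained by applying to each entry a unital homomorphism $\tau_j:L\ra C_j$.

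{\it Step 3: $\tau_j$ is an epimorphism}. A $C_j$-module $V$ gives the $B$-module
$$\widetilde V:=Ne\ot_{C_j}V=\bigoplus_k\s(E_{k0})\ot V .$$
An $L$-linear map $g:V\ra W$ between $C_j$-modules, applied to each summand, gives an $N'$-linear map $\widetilde g:\widetilde V\ra\widetilde W$. Since $\widetilde V=N'\widetilde V$ and $N'$ is an ideal of $B'$, the map $\widetilde g$ is $B'$-linear. Hence it is $B$-linear, and $g$ is $C_j$-linear.

{\it Step 4}. The ring $C_j$ is commutative. Indeed, left multiplication by an element of $\tau_j(L)$ is an $L$-linear, and hence a $C_j$-linear, endomorphism of the left module $C_j$. So $\tau_j(L)$ is central, and then the same argument applies to every element of $C_j$.

Now $C_j$ is the product of the rings $eN_ie$ with $\nu(i)=j$. Each of them is the endomorphism ring of a nonzero finitely generated projective $L$-module. By commutativity this module has rank one, so $eN_ie\simeq L$. If $\nu(i)=j$ then the composite $L\ra C_j\ra eN_ie\simeq L$ is an epimorphism, and so it is bijective by Propositions \ref{AxJC} and \ref{finite}. Thus the epimorphism $\tau_j$ has a left inverse, and therefore it is bijective. In particular, $C_j$ is a domain, so $i$ is the only index with $\nu(i)=j$.

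So $\nu$ is injective, and hence a permutation. It follows that $\s$ maps each $N_j$ isomorphically onto $N_{\nu^{-1}(j)}$. Being bijective on $N$ and on $B/N$, the map $\s$ is bijective. $\Box$

\begin{theorem}\label{thSn}
The algebra $\mS_n$ satisfies the strong form of the noncommutative Jacobian Conjecture.
\end{theorem}

{\it Proof}. Let $J(\s)$ be surjective. By Lemmas \ref{jac} and \ref{stable}, $\s$ induces an epimorphism $\s_s$ of $\mS_n/\ga_s$ into itself for $s=1,\ldots,n+1$. The algebra $\mS_n/\ga_1$ is commutative, so $\s_1$ is bijective. If $\s_s$ is bijective then so is $\s_{s+1}$, by Lemma \ref{layer} with $N=\ga_s/\ga_{s+1}$. Finally, $\s_{n+1}=\s$. $\Box$

\medskip

{\it Example}. The Jacobian of \cite{Bav2} is the classical Jacobian determinant of $\s_1$. It cannot replace $J(\s)$ in Theorem \ref{thSn}. The endomorphism $x\mapsto x+E_{00}$, $y\mapsto y$ of $\mS_1$ has $\s_1={\rm id}$, but it sends $E_{00}$ to $E_{00}-E_{01}$. So all matrices in $\s(F)=\s(\mS_1)\cap F$ have zero row sums, and $\s$ is not surjective.

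\section{Cohn and Leavitt algebras, and the limits of the conjecture}\label{LEAV}

This section treats the Cohn algebra $K\langle x_1,\ldots,x_m,y_1,\ldots,y_m\,|\,y_ix_j=\delta_{ij}\rangle$, which is the algebra of one-sided inverses of a free algebra, together with its relatives. It ends with examples showing that the hypotheses of our theorems cannot be dropped. Here modules are right modules.

\medskip

{\bf Universal localizations}. The universal localization of a ring at a set of maps between finitely generated projective modules is the universal ring over which these maps become invertible. A subcategory of a module category is {\em wide} if it is full and closed under kernels, cokernels and extensions. For a class $\CS$ of modules, $\CS^\perp$ consists of the modules $X$ with $\Hom(M,X)=\Ext^1(M,X)=0$ for all $M\in\CS$. We use the following results.

\begin{itemize}
\item[(a)] (\cite{Sch}, Theorems 4.7 and 4.8) An epimorphism $B\ra B'$ has $\Tor_1^B(B',B')=0$ iff the $B'$-modules are closed under extensions in $\Mod B$. Every universal localization is such an epimorphism.
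\item[(b)] (\cite{KS}, Theorem B) Let $\Lambda$ be a hereditary ring. The map $\CS\mapsto\CS^\perp$ is an inclusion-reversing bijection from the wide subcategories of finitely presented $\Lambda$-modules to the wide subcategories of $\Mod\Lambda$ closed under products and coproducts. Moreover, $\CS^\perp=\Mod\Lambda_\CS$, where $\Lambda_\CS$ is the universal localization at projective resolutions of the modules in $\CS$.
\item[(c)] (\cite{NR}, main theorem) If all groups $\Tor_i^\Lambda(\Lambda_\CS,\Lambda_\CS)$, $i>0$, vanish, then there is an exact sequence
$$\rK_1(\Lambda)\ra\rK_1(\Lambda_\CS)\ra\rK_0(\langle\CS\rangle)\ra\rK_0(\Lambda),$$
where $\langle\CS\rangle$ is the thick subcategory of perfect complexes generated by $\CS$.
\end{itemize}
For hereditary $\Lambda$, the vanishing in (c) holds by (a). In that case $\langle\CS\rangle$ consists of the perfect complexes with homology in $\CS$, so $\rK_0(\langle\CS\rangle)=\rK_0(\CS)$.

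\begin{theorem}\label{thL}
Let $A$ be a universal localization of the path algebra $KQ$ of a finite quiver at finitely many maps. Then $A$ satisfies the noncommutative Jacobian Conjecture. In particular, so do the Leavitt and Cohn path algebras of finite graphs.
\end{theorem}

{\it Proof}. Bijectivity of $\s$ and of $J(\s)$ is unaffected by field extension, so we assume that $K$ is algebraically closed.

{\it Step 1}. Form an acyclic quiver with two vertices $v,v'$ and an arrow $t_v:v\ra v'$ for each vertex $v$ of $Q$, and an arrow $v\ra w'$ for each arrow $v\ra w$ of $Q$. Its path algebra $\Lambda$ is finite dimensional and hereditary. If $q$ is its number of vertices then $\rK_0(\Lambda)=\Z^q$, and $\rK_1(\Lambda)=(K^*)^q$ is divisible. Inverting the arrows $t_v$ turns $\Lambda$ into $M_2(KQ)$. Thus there is an epimorphism $\Lambda\ra M_2(A)$, and by (a) and (b) we have $M_2(A)=\Lambda_{\CS_0}$ for a wide subcategory $\CS_0$ of finite dimensional $\Lambda$-modules.

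We claim that the number $r$ of simple objects of $\CS_0$ is finite. The algebra $\Lambda_{\CS_0}$ is finitely presented, and it is the direct limit of the localizations $\Lambda_{\cal T}$ at finite sets ${\cal T}\subseteq\CS_0$. So, for some $\cal T$, there is a homomorphism $\Lambda_{\CS_0}\ra\Lambda_{\cal T}$ compatible with the maps from $\Lambda$. As those maps are epimorphisms, it is inverse to the canonical homomorphism $\Lambda_{\cal T}\ra\Lambda_{\CS_0}$. Hence ${\cal T}^\perp=\CS_0^\perp$. The objects of $\CS_0$ all of whose composition factors occur in members of $\cal T$ form a wide subcategory containing $\cal T$. By (b), it is $\CS_0$. This proves the claim.

By (c), the group $\rK_1(A)$ is an extension of a subgroup of $\Z^r$ by a divisible subgroup. Therefore every homomorphism from $\rK_1(A)$ to a free abelian group has image of rank at most $r$.

{\it Step 2}. Let $J(\s)$ be bijective. By Lemma \ref{jac} and (a), the restriction functor $\s^*:\Mod A\ra\Mod A$ is fully faithful and its image is closed under extensions. It is exact and preserves products and coproducts. Let $\CX_m$ be the essential image of $(\s^*)^m$ in $\Mod A\simeq\CS_0^\perp\subseteq\Mod\Lambda$. By (b), $\CX_m=\CS_m^\perp$ for wide subcategories
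$$\CS_0\subseteq\CS_1\subseteq\CS_2\subseteq\cdots .$$
Each ring $\Lambda_{\CS_m}$ is Morita equivalent to $A$, so its group $\rK_1$ is isomorphic to $\rK_1(A)$. The group $\rK_0(\CS_m)$ is free on the simple objects of $\CS_m$. By (c) and Step 1, there are at most $q+r$ of them.

{\it Step 3}. The union $\CS_\infty:=\bigcup_m\CS_m$ is a wide subcategory whose objects have finite length. A simple object of $\CS_\infty$ is simple in every $\CS_m$ that contains it. So $\CS_\infty$ has at most $q+r$ simple objects, and they all lie in one $\CS_m$. Then $\CS_m=\CS_\infty=\CS_{m+1}$, and $\CX_m=\CX_{m+1}$. Hence $\s^*$ is essentially surjective, and so it is an equivalence. The unit of its adjunction with extension of scalars is then an isomorphism. At the module $A$, this unit is $\s$.

Finally, the Leavitt path algebra of a finite graph is the universal localization of its path algebra at one map for each vertex that is not a sink, namely the row of arrows leaving that vertex. The Cohn path algebra of a finite graph is the Leavitt path algebra of another finite graph (\cite{AAS}, Theorem 1.5.18). $\Box$

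\medskip

{\bf The hypotheses are needed}. All three examples below are built from one-sided inverses. The algebra in the third one maps onto the Jacobian algebra $\mathbb{A}_1$ of \cite{BavJ}.

\begin{proposition}\label{counter}
\begin{enumerate}
\item Theorem \ref{thL} does not hold in the strong form.
\item The strong form fails for the enveloping algebra of a Lie algebra with three generators.
\item If ${\rm char}\,K=0$ then the noncommutative Jacobian Conjecture fails for the finitely presented algebra
$$A=K\langle x,y,h,h^{-1}\,|\,yx=1,\ hx=x(h+1),\ yh=(h+1)y\rangle .$$
\end{enumerate}
\end{proposition}

{\it Proof}. 1. The free product $\mS_1*_KK[z]$ is covered by Theorem \ref{thL}: the algebra $\mS_1$ is a Cohn path algebra, and adjoining $z$ adds to the quiver one arrow for each ordered pair of vertices. The endomorphism that fixes $\mS_1$ and sends $z$ to $xz$ maps $yz$ to $z$, and maps $(1-xy)z\neq0$ to zero. So it is surjective and not injective.

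2. Regard $\mS_1$, by left multiplication, as a cyclic module over the free Lie algebra $\mathfrak f$ on $x,y$. Let $\fg:=\mathfrak f\ltimes\mS_1$, where $\mS_1$ is an abelian ideal. The identity on $\mathfrak f$ and right multiplication by $x$ on $\mS_1$ define a surjective, non-injective endomorphism of $\fg$, and hence of $U(\fg)$.

3. The relations imply that $h+1$ has the two-sided inverse $yh^{-1}x$. Hence $x\mapsto x$, $y\mapsto y$, $h\mapsto h+1$ defines an endomorphism $\s$. Adjoin to $A$ an inverse of $h':=h-1$. The resulting algebra is presented by the same relations in $x,y,h'^{\pm1}$, the invertibility of $h'+1$ being redundant. So it is isomorphic to $A$ by $h'\mapsto h$, and under this isomorphism the localization map becomes $\s$. By (a) and Lemma \ref{jac}, $J(\s)$ is bijective.

The algebra $A$ acts on $K[x]$ from the left: $x$ and $y$ are the two shifts, and $h\cdot x^j=(j+1)x^j$. The element $h-1$ kills $1$, so it is not a unit of $A$. Its image $\s(h-1)=h$ is a unit. Therefore $\s$ is not an automorphism. $\Box$

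\medskip

In the last example $\s$ becomes an automorphism of order dividing $p$ modulo every prime $p$. So reduction modulo primes, without a uniform estimate such as Theorem \ref{bound}, cannot prove the conjecture.

\end{document}
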